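\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Surface order limit theory with optimal rates and rough boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

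\begin{abstract}
Consider a Poisson process of intensity $\la\ka$ on $\R^d$ and a sum $H_\la$ of stabilizing scores concentrated near a surface $\M$. If the scores have a moment of order $p>q$, where $q\in(2,3]$, we show that the standardized sum is within Kolmogorov distance $O(\la^{(d-1)/d}(\Var H_\la)^{-q/2})$ of the normal law. This removes the logarithm from a theorem of Yukich without strengthening its moment hypothesis, and the bound can fail when $p=q$. It follows from a Berry--Esseen theorem with the Lyapunov rate for random fields having unbounded range of dependence. We also obtain laws of large numbers and variance asymptotics for rectifiable $\M$. As an application we prove the central limit theorems conjectured by Reitzner, Spodarev and Zaporozhets for the Poisson--Voronoi approximation of a set of finite perimeter, after a necessary correction to one centering. For the volume of the approximation we give a Berry--Esseen bound which is uniform over all Borel sets of given volume.
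\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

Let $\PP_\la$ be a Poisson point process on $\R^d$, $d\ge2$, with intensity $\la\ka$, where $\ka$ is bounded and measurable and $\la\ge1$. Many statistics in stochastic geometry have the form
\begin{equation}\label{sum}
H_\la=\sum_{x\in\PP_\la}\xi_\la(x,\PP_\la),
\end{equation}
where the score at $x$ depends mostly on the points within distance $O(\la^{-1/d})$ of $x$ and is negligible away from a surface $\M$. Yukich \cite{Yu} showed that when $\M$ is a $C^2$ submanifold, the mean and variance of $H_\la$ are asymptotic to constant multiples of $\la^{(d-1)/d}$. Write $\Phi$ for the standard normal distribution function and
\[
d_K(H):=\sup_{t\in\R}\bigl|P[H-\E H\le t\sqrt{\Var H}\,]-\Phi(t)\bigr|.
\]
For exponentially stabilizing scores with a moment of order $p>q$, $q\in(2,3]$, Theorem 1.3 of \cite{Yu} gives
\begin{equation}\label{old}
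d_K(H_\la)\le c(\log\la)^{dq+1}\la^{(d-1)/d}(\Var H_\la)^{-q/2}.
\end{equation}

Both parts of this theory have since been sharpened. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} obtained the rate $\la^{-(d-1)/2d}$ with no logarithm, but for scores with more than four moments. Th\"ale and Yukich \cite{TY} replaced the $C^2$ hypothesis by one requiring, among other things, that almost every boundary point be touched by a ball from each side. Two questions remained. Does \eqref{old} hold without the logarithm under its original moment hypothesis? Does the limit theory need anything more from $\M$ than approximate tangent planes? For the Poisson--Voronoi approximation of a set of finite perimeter, the second question is a conjecture of Reitzner, Spodarev and Zaporozhets \cite{RSZ}.

Section \ref{general} removes the logarithm for every $q\in(2,3]$, shows that the hypothesis $p>q$ is then sharp, and extends the limit theory to rectifiable surfaces. Section \ref{applic} settles the conjecture and goes on to treat sets of infinite perimeter.

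\subsection{General results}\label{general}

For $x\in\R^d$ let $\|x\|$ be the Euclidean norm, $|x|$ the maximum norm and $\jb x:=1+|x|$. Let $B_r(x)$ be the closed Euclidean ball and $Q_r(x):=x+[-r-\frac12,r+\frac12)^d$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Throughout,
\[
q\in(2,3],\qquad \gamma:=7(d+1)/(q-2).
\]

Put $\eta_\la:=\la^{1/d}\PP_\la$. Let $\Xi_\la$ be an a.s.\ finite signed measure on $\R^d$ which is a measurable function of $\eta_\la$, and let $H_\la:=\Xi_\la(\R^d)$. The sum \eqref{sum} corresponds to $\Xi_\la=\sum_{x\in\PP_\la}\xi_\la(x,\PP_\la)\delta_{\la^{1/d}x}$. Put $X_\la(x):=\Xi_\la(Q_0(x))$. We measure the size and the locality of this variable by
\[
\ell_{\la,p}(x):=\|X_\la(x)\|_p+\sup_{r=0,1,\dots}(1+r)^\gamma\bigl\|X_\la(x)-\E[X_\la(x)\mid\eta_\la\cap Q_r(x)]\bigr\|_p .
\]

Let $\Hd$ denote Hausdorff measure. Call a Borel set $\M$ \emph{rectifiable} if $0<\Hd(\M)<\infty$ and if countably many Lipschitz images of $\R^{d-1}$ cover $\Hd$-almost all of $\M$. For almost every $y\in\M$ there is then a hyperplane $T_y$ through the origin, with unit normal $\mathbf u_y$, such that
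\begin{equation}\label{tangent}
\Hd|_{t(\M-y)}\to\Hd|_{T_y}\quad\text{vaguely as }t\to\infty
\end{equation}
(Theorem 2.83 of \cite{AFP}). Such a set may be dense, so the distance to $\M$ is of no use as a measure of decay. We use instead
\[
m_\la(x):=\int_{\la^{1/d}\M}\jb{x-z}^{-d-1}\,\Hd(dz).
\]
Say that $(\Xi_\la)$ is \emph{of surface order along $\M$} if there is $K<\infty$ such that
\begin{equation}\label{S}
\ell_{\la,p}(x)^p\le Km_\la(x),\qquad p\in\{1,q\},\ \la\ge1,\ x\in\R^d.
\end{equation}
By H\"older's inequality, \eqref{S} then holds for $p=2$ with a larger $K$. Say that $(\Xi_\la)$ \emph{has tangent fields} if for almost every $y\in\M$ there is a random field $(X^y(x))_{x\in\R^d}$, whose law is invariant under translations by $T_y$, such that as $\la\to\infty$
\begin{equation}\label{T}
X_\la(\la^{1/d}y+\cdot)\to X^y(\cdot)\quad\text{in finite-dimensional distributions.}
\end{equation}

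\begin{theo}[Law of large numbers]\label{LLN}
If $\M$ is rectifiable and \eqref{S} and \eqref{T} hold, then
\[
\lim_{\la\to\infty}\la^{-(d-1)/d}H_\la=\int_\M\int_\R\E X^y(t\mathbf u_y)\,dt\,\Hd(dy)\quad\text{in }L^2 .
\]
\end{theo}

\begin{theo}[Variance asymptotics]\label{VAR}
Under the same assumptions, $\la^{-(d-1)/d}\Var H_\la$ converges to
\begin{equation}\label{sigma}
\sigma^2:=\int_\M\int_\R\sum_{i\in\Z^d}\Cov\bigl(X^y(t\mathbf u_y),X^y(t\mathbf u_y+i)\bigr)\,dt\,\Hd(dy)\in[0,\infty).
\end{equation}
\end{theo}

The first assertion of our main result involves no surface, and no moment beyond the $q$th.

\begin{theo}[Berry--Esseen bound]\label{BE}
Let $\Var H_\la>0$. If $\sum_{|i|\le n}X_\la(i)\to H_\la$ in $L^2$ as $n\to\infty$, then
\begin{equation}\label{lyap}
d_K(H_\la)\le c(d,q)\,(\Var H_\la)^{-q/2}\sum_{i\in\Z^d}\ell_{\la,q}(i)^q .
\end{equation}
In particular, \eqref{S} implies that for all $\la\ge1$
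\begin{equation}\label{rate}
d_K(H_\la)\le c\,\la^{(d-1)/d}(\Var H_\la)^{-q/2},
\end{equation}
with $c$ independent of $\la$. If $q=3$ and $\Var H_\la=\Omega(\la^{(d-1)/d})$, the rate is $O(\la^{-(d-1)/2d})$.
\end{theo}

We now return to the sums \eqref{sum}. As usual, $x$ is inserted into the configuration when its score is evaluated. A random variable $R=R(x,\la)$ is a \emph{radius of stabilization} if, with $B:=B_{\la^{-1/d}R}(x)$, the score $\xi_\la(x,(\PP_\la\cap B)\cup\mathcal A)$ is the same for all locally finite $\mathcal A\subset B^c$. Given a compact set $\M$, assume for all $\la\ge1$, $t\ge0$ and almost all $x$ that
\begin{equation}\label{scores}
\begin{gathered}
P[R(x,\la)>t]\le K(1+t)^{-\alpha},\\
\E|\xi_\la(x,\PP_\la)|^p\le K\bigl(1+\la^{1/d}\dist(x,\M)\bigr)^{-\alpha}.
\end{gathered}
\end{equation}
The hypotheses of Theorem 1.3 of \cite{Yu} give \eqref{scores} for every $\alpha$.

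\begin{coro}\label{COR}
For every $p>q$ there is $\alpha=\alpha(d,p,q)$ such that \eqref{scores} has the following consequences.

\textup{(a)} If $\Vol\{x:\dist(x,\M)\le r\}\le Kr$ for $0<r\le1$, then \eqref{rate} holds.

\textup{(b)} If $\M$ is rectifiable and $\Hd(\M\cap B_r(y))\ge r^{d-1}/K$ for all $y\in\M$ and $0<r\le1$, then \eqref{S} holds.

\textup{(c)} Suppose, in addition to the assumptions in \textup{(b)}, that $\xi_\la(x,\mathcal X)=\xi(\la^{1/d}x,\la^{1/d}\mathcal X,\la^{1/d}\M)$ with $\xi$ translation invariant, and that $\xi(\cdot,\cdot,T)$ has an a.s.\ finite radius of stabilization on homogeneous Poisson input for every hyperplane $T$. Suppose that for almost every $y\in\M$ the function $\ka$ is continuous at $y$ and, for all $w\in\R^d$,
\begin{equation}\label{lin}
\xi\bigl(w,\la^{1/d}(\PP_\la-y),\la^{1/d}(\M-y)\bigr)-\xi\bigl(w,\la^{1/d}(\PP_\la-y),T_y\bigr)\to0
\end{equation}
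in probability. Then \eqref{T} holds, so that Theorems \ref{LLN} and \ref{VAR} apply.
\end{coro}

The next result shows that one cannot take $p=q$, and that \eqref{lyap} is optimal for every $q$.

\begin{prop}[Sharpness]\label{SHARP}
Let $\ka=\1_{[0,1]^d}$ and $\M=[0,1]^{d-1}\times\{1/2\}$. There are scores and a sequence $\la\to\infty$ along which the following hold. The scores have radius of stabilization $\sqrt d$ and vanish when $\la^{1/d}\dist(x,\M)>1$. Their $q$th moments are uniformly bounded, even after inserting an arbitrary further point. Moreover $\Var H_\la\sim\la^{(d-1)/d}$, the two sides of \eqref{lyap} have the same order, and for some $c>0$
\[
d_K(H_\la)\ge c\Bigl(\frac{\log\la}{\log\log\la}\Bigr)^{q-2}\la^{(d-1)/d}(\Var H_\la)^{-q/2}.
\]
\end{prop}

\noindent\textsc{Remarks.} (i) (\emph{Comparison with \cite{Yu}}.) Corollary \ref{COR}(a) is \eqref{old} without the logarithm, with polynomial decay in place of exponential decay. By Proposition \ref{SHARP}, a $p$th moment guarantees the rate $\la^{-(d-1)/2d}$ for scores with surface order variance if and only if $p>3$. The statement in \cite{Yu} asks only for $\Hd(\M)<\infty$, but its proof counts the cubes near $\M$, which needs the volume bound in (a). That bound is also assumed in \cite{LSY} and cannot be dropped. Indeed, let $\ka=\1_{[0,1]^d}$ and let $\M\subset(0,1)^d$ be compact and countable with Minkowski dimension above $d-1$. The number of points within $\la^{-1/d}$ of $\M$ is Poisson, with a mean exceeding $\la^{(d-1)/d}$ by a power of $\la$, and it violates \eqref{old} for $q=3$.

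(ii) (\emph{Comparison with Malliavin--Stein bounds}.) The logarithm-free rates of \cite{LSY} rest on the second-order Poincar\'e inequality of \cite{LPS}, which involves fourth moments. So does its recent sharpening by Trauthwein and Yukich \cite{TrY}, who treat general metric spaces and assume fifth moments of the scores. Trauthwein \cite{Tr} allows $q<4$ moments, but for $N$ comparable contributions her Kolmogorov bounds have order $N^{-(1-2/q)}$, against $N^{-(q/2-1)}$ in \eqref{lyap}. At $q=3$ these are $N^{-1/3}$ and $N^{-1/2}$. Cong, Xia and Yukich \cite{CXY} allow $p>3$ and dependent input, in the Wasserstein distance and with a factor $(\log\la)^{3d}$.

(iii) (\emph{Random fields}.) We deduce \eqref{lyap} from Theorem \ref{FIELD}, which concerns functions of arbitrary independent variables indexed by $\Z^d$. For a finite range of dependence, such a bound is due to Chen and Shao \cite{CS}. For sequences, the optimal rate under weak dependence is due to Jirak \cite{Ji}; see \cite{JW} for recent developments. We know of no earlier result with this rate and these moments for $d\ge2$ and unbounded range.

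(iv) (\emph{Comparison with \cite{TY}}.) Expectation and variance asymptotics are derived in \cite{Yu} from normal coordinates and in \cite{TY} from a Steiner formula. We use only \eqref{tangent}. Corollary \ref{COR}(b) covers, for example, finite unions of compact Lipschitz hypersurfaces, whereas \eqref{S} itself needs no lower density bound.

(v) (\emph{Limitations}.) We have not optimized $\gamma$, and we do not treat binomial input. For $C^2$ surfaces, Theorems 1.1 and 1.2 of \cite{Yu} are stated under weaker decay away from $\M$ than \eqref{scores}.

\section{Applications}\label{applic}

In this section $\ka\equiv1$ on $\R^d$ and $A$ is a Borel set with $0<\Vol(A)<\infty$. Its Poisson--Voronoi approximation $A_\la$ is the union of the Voronoi cells of $\PP_\la$ whose nuclei lie in $A$. Let $\Per(A)\in(0,\infty]$ be the total variation of the distributional gradient of $\1_A$.

\subsection{Sets of finite perimeter}

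It is shown in \cite{RSZ} that $\E\Vol(A_\la)=\Vol(A)$ and that, if $\Per(A)<\infty$,
\begin{equation}\label{mean}
\lim_{\la\to\infty}\la^{1/d}\,\E\Vol(A\Delta A_\la)=c_d\Per(A),
\end{equation}
with $c_d>0$ depending only on $d$. Remark 2.2 there conjectures central limit theorems for
\[
V_\la^-:=\Vol(A_\la)\quad\text{and}\quad V_\la^+:=\Vol(A\Delta A_\la)
\]
whenever $\Per(A)<\infty$, with limiting variances proportional to $\Per(A)$. The proposed centerings are $\Vol(A)$ and $c_d\Per(A)\la^{-1/d}$.

\begin{theo}\label{PER}
There are $\sigma_-^2,\sigma_+^2\in(0,\infty)$, depending only on $d$, such that whenever $\Per(A)<\infty$,
\begin{equation}\label{pervar}
\lim_{\la\to\infty}\la^{(d+1)/d}\Var V^\pm_\la=\sigma_\pm^2\Per(A)
\end{equation}
and $d_K(V^\pm_\la)=O(\la^{-(d-1)/2d})$. In particular,
\[
\la^{(d+1)/2d}(V^\pm_\la-\E V^\pm_\la)\xrightarrow{\ \mathcal D\ }N\bigl(0,\sigma_\pm^2\Per(A)\bigr).
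\]
On the other hand, for every $d\ge2$ there is a set $A$ of finite perimeter for which $\la^{(d+1)/2d}(V^+_\la-c_d\Per(A)\la^{-1/d})\to-\infty$ in probability.
\end{theo}

Thus the conjecture for $V^-_\la$ holds as stated. The conjecture for $V^+_\la$ holds with the exact mean as centering, but not in general with its first-order approximation.

\subsection{Arbitrary Borel sets}

For the volume estimator, no hypothesis on the boundary is needed.

\begin{theo}\label{BOREL}
There are $c,C\in(0,\infty)$, depending only on $d$, such that for every Borel set $A$ with $0<\Vol(A)<\infty$ and every $\la$,
\begin{gather*}
c\la^{-1}\E\Vol(A\Delta A_\la)\le\Var\Vol(A_\la)\le C\la^{-1}\E\Vol(A\Delta A_\la),\\
d_K(\Vol(A_\la))\le C\min\bigl\{(\la\E\Vol(A\Delta A_\la))^{-1/2},\ (\la\Vol(A))^{-(d-1)/2d}\bigr\}.
\end{gather*}
Moreover, \eqref{pervar} for $V_\la^-$ remains true when $\Per(A)=\infty$.
\end{theo}

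\noindent\textsc{Remarks.} (i) (\emph{Related work}.) Schulte \cite{Sch} proved asymptotic normality of $\Vol(A_\la)$ for convex $A$. Variance asymptotics were obtained for $C^2$ boundaries in \cite{Yu} and, in the case of $\Vol(A_\la)$, for the admissible sets of \cite{TY}. For binomial input, \cite{LP,LV} treat irregular boundaries under conditions on the parallel sets and a weak rolling ball or permeability condition. Our variance lower bounds use the first chaos, as in \cite{Sch}. The use of translates of $A$ follows \cite{RSZ}.

(ii) (\emph{Symmetric difference}.) We do not prove an analog of Theorem \ref{BOREL} for $V^+_\la$. The missing ingredient is a variance lower bound valid for all $A$.

\section{Auxiliary results}

From now on $c$ and $C$ denote positive constants which may change from line to line. Since $\jb{x+z}\le\jb x\jb z$, we have
\begin{equation}\label{mprop}
m_\la(x+z)\le\jb z^{d+1}m_\la(x),\qquad\sum_{i\in\Z^d}m_\la(x+i)\le C\la^{(d-1)/d}\Hd(\M).
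\end{equation}

\begin{lemm}\label{Lcov}
For $x\in\R^d$ and $i\in\Z^d$,
\[
|\Cov(X_\la(x),X_\la(x+i))|\le C\jb i^{-\gamma}\ell_{\la,2}(x)\ell_{\la,2}(x+i).
\]
If $\sum_i(\ell_{\la,1}(x+i)+\ell_{\la,2}(x+i)^2)<\infty$, then $\sum_iX_\la(x+i)$ converges to $H_\la$ in $L^2$ and $\Var H_\la\le C\sum_i\ell_{\la,2}(x+i)^2$.
\end{lemm}

\begin{proof}
The case $i=0$ is clear. Otherwise let $r=\lfloor(|i|-1)/2\rfloor$. The cubes $Q_r(x)$ and $Q_r(x+i)$ are disjoint, so the corresponding conditional expectations of $X_\la(x)$ and $X_\la(x+i)$ are independent. The Cauchy--Schwarz inequality gives the first claim. Hence any finite subsum has variance at most $C\sum\ell_{\la,2}(x+i)^2$, summed over the same indices. The series of means converges absolutely, and the second claim follows.
\end{proof}

The next lemma takes the place of normal coordinates.

\begin{lemm}\label{Lblow}
Let $\M$ be rectifiable. For almost every $y\in\M$ and all $x$, the numbers $m_\la(\la^{1/d}y+x)$ have a finite positive limit as $\la\to\infty$.

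Let $\psi_\la$ be measurable functions with $|\psi_\la|\le Cm_\la$. Suppose that for almost every $y\in\M$ the functions $\psi_\la(\la^{1/d}y+\cdot)$ converge pointwise to a function $\psi^y$ which is invariant under translations by $T_y$. Then
\[
\lim_{\la\to\infty}\la^{-(d-1)/d}\int_{\R^d}\psi_\la(x)\,dx=\int_\M\int_\R\psi^y(t\mathbf u_y)\,dt\,\Hd(dy),
\]
and the limit is finite.
\end{lemm}

\begin{proof}
Let $y$ satisfy \eqref{tangent}. As $\Hd(\M)<\infty$, there is $C_y$ such that $\Hd(\M\cap B_r(y))\le C_yr^{d-1}$ for all $r>0$. The same bound holds at the origin for every dilate of $\M-y$. The integral of $\jb z^{-d-1}$ over $\la^{1/d}(\M-y)\setminus B_R(0)$ is thus at most $CC_yR^{-2}$, uniformly in $\la$. With \eqref{tangent} this gives
\[
m_\la(\la^{1/d}y+x)\to m^y(x):=\int_{T_y}\jb{x+z}^{-d-1}\,dz .
\]
Now write $\psi_\la=(\psi_\la/m_\la)m_\la$ and insert the definition of $m_\la$ in the last factor. By Fubini's theorem,
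\[
\la^{-(d-1)/d}\int\psi_\la\,dx=\int_\M\int_{\R^d}\jb x^{-d-1}\frac{\psi_\la}{m_\la}(\la^{1/d}y+x)\,dx\,\Hd(dy).
\]
The ratio is bounded, so by dominated convergence we may replace it in the limit by $\psi^y(x)/m^y(x)$. Write $x=t\mathbf u_y+z$ with $z\in T_y$. The limiting ratio depends only on $t$, and the integral of $\jb x^{-d-1}$ over $z$ is $m^y(t\mathbf u_y)$. This proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{LLN} and \ref{VAR}}

By \eqref{S}, \eqref{mprop} and Lemma \ref{Lcov}, $H_\la=\sum_iX_\la(x+i)$ in $L^2$ for every $x$. Take means and variances, and integrate over $x\in Q_0(0)$. This gives
\[
\E H_\la=\int_{\R^d}\E X_\la(x)\,dx,\qquad\Var H_\la=\int_{\R^d}\sum_{i\in\Z^d}\Cov(X_\la(x),X_\la(x+i))\,dx .
\]
We apply Lemma \ref{Lblow} to the two integrands. The first is bounded by $Km_\la(x)$. For the second, Lemma \ref{Lcov}, \eqref{S} and \eqref{mprop} give
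\begin{equation}\label{dom}
|\Cov(X_\la(x),X_\la(x+i))|\le C\jb i^{-\gamma+(d+1)/2}m_\la(x),
\end{equation}
which is summable in $i$.

For almost every $y$ and all $x$, the $q$th moments of $X_\la(\la^{1/d}y+x)$ stay bounded as $\la\to\infty$, by \eqref{S} and Lemma \ref{Lblow}. Since $q>2$, the means and covariances in \eqref{T} converge. By \eqref{dom}, so do the sums over $i$. The limits are invariant under translations by $T_y$. Lemma \ref{Lblow} now yields Theorem \ref{VAR} and the convergence of $\la^{-(d-1)/d}\E H_\la$. As $\la^{-2(d-1)/d}\Var H_\la\to0$, Theorem \ref{LLN} follows.\qed

\section{Proof of Theorem \ref{BE}}

The bound \eqref{lyap} is the case $\omega_i=\eta_\la\cap Q_0(i)$, $a_i=\ell_{\la,q}(i)$ of the following theorem. Then \eqref{rate} follows from \eqref{mprop} and Lemma \ref{Lcov}.

\begin{theo}\label{FIELD}
Let $\omega=(\omega_i)_{i\in\Z^d}$, $d\ge1$, be a family of independent random elements. Let $X_i$ be measurable functions of $\omega$ such that for all $i$ and $r=0,1,\dots$,
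\begin{equation}\label{ned}
\|X_i\|_q\le a_i,\qquad\bigl\|X_i-\E[X_i\mid\omega_j,\,|j-i|\le r]\bigr\|_q\le a_i(1+r)^{-\gamma}.
\end{equation}
If $\sum_{|i|\le n}X_i\to H$ in $L^2$ and $\Var H>0$, then
\[
d_K(H)\le c(d,q)(\Var H)^{-q/2}\sum_ia_i^q .
\]
\end{theo}

The proof uses Stein's method with a resampling covariance identity, in the spirit of Chatterjee \cite{Ch}. Fourth moments normally enter when one estimates the variance of the quantity $\Gamma$ below. We apply the covariance identity to $\Gamma$ a second time instead. What remains are probabilities of short intervals carrying dependent weights, and these are controlled by Lemma \ref{Lconc}. The use of the kernel $\hat K$ and the self-bounding argument in that lemma are adapted from the concentration inequalities of Chen and Shao \cite{CS}.

In this section, constants depend only on $d$ and $q$. Replace $X_i$ by $\E[X_i\mid\omega_j,|j|\le n]$ if $|i|\le n$, and by $0$ otherwise. This preserves \eqref{ned}, and the new sums tend to $H$ in $L^2$. We may therefore assume that all indices range over a finite set $\Lambda\subset\Z^d$, which we order linearly. Put $\beta:=d+1$ and $g:=\gamma-\beta$, so that $g\ge6\beta/(q-2)\ge6\beta$. Put
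\[
W:=\frac{H-\E H}{\sqrt{\Var H}},\qquad b_k:=\frac1{\sqrt{\Var H}}\sum_ia_i\jb{k-i}^{-\beta},\qquad L:=\sum_kb_k^q .
\]
Then $b_l\le\jb{k-l}^\beta b_k$. By Young's inequality it suffices to prove $d_K(W)\le CL$.

Let $\omega'$ be an independent copy of $\omega$. For a function $G$ of $\omega$, let $G^k$ be obtained by replacing $\omega_k$ with $\omega_k'$, and put
\[
\Delta_kG:=G-G^k,\qquad M_kG:=\E[\Delta_kG\mid\omega_j,\,j\le k].
\]
The $M_kG$ are the martingale differences of $G$. If $N$ is a function of $(\omega_j)_{j\le k}$ with mean zero in $\omega_k$, then $\E[NG^k]=0$. Hence, whenever the products are integrable,
\begin{equation}\label{covid}
\E[NG]=\E[N\Delta_kG]=\E[NM_kG],\qquad\Cov(F,G)=\sum_k\E[M_kF\,\Delta_kG].
\end{equation}

For a function $G$ of $(\omega,\omega')$, let $\nabla_lG$ be the change in $G$ when the pair $(\omega_l,\omega_l')$ is replaced by a fresh independent copy. Let $\E_l$ integrate out this pair. Define
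\[
[G]_{p,k,h}:=\|G\|_p+\sup_l\jb{k-l}^h\|\nabla_lG\|_p .
\]
We have $\|G-\E_lG\|_p\le\|\nabla_lG\|_p\le2\|G-\E_lG\|_p$. It follows that integrating out any set of variables at most doubles $[G]_{p,k,h}$. Composition with a $1$-Lipschitz function vanishing at $0$ does not increase it, and $[FG]_{q/2,k,h}\le[F]_{q,k,h}[G]_{q,k,h}$. Finally, for a function $G$ of $\omega$,
\begin{equation}\label{second}
\|\Delta_kG\|_p=\|\nabla_kG\|_p,\qquad\|\nabla_l\Delta_kG\|_p\le2\min\{\|\nabla_kG\|_p,\|\nabla_lG\|_p\}.
\end{equation}
Put
\[
\Gamma_j:=M_jW\,\E[\Delta_jW\mid\omega],\qquad\Gamma:=\sum_j\Gamma_j,\qquad Z_k:=|M_kW||\Delta_kW|+|M_k\Gamma| .
\]
By \eqref{covid}, $\E\Gamma=1$.

\begin{lemm}\label{Linf}
We have $[\Delta_kW]_{q,k,g}\le Cb_k$ and $[Z_k]_{q/2,k,3\beta}\le Cb_k^2$.
\end{lemm}

\begin{proof}
By \eqref{ned} with $r=|k-i|-1$, or trivially if $k=i$, we have $\|\nabla_kX_i\|_q\le Ca_i\jb{k-i}^{-\gamma}$. Since $\max\{\jb{k-i},\jb{l-i}\}\ge\jb{k-l}/2$, \eqref{second} gives
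\[
\|\nabla_l\Delta_kX_i\|_q\le Ca_i\jb{k-i}^{-\beta}\jb{k-l}^{-g}.
\]
Summing over $i$ proves the first claim.

The rules above now give $[\Gamma_j]_{q/2,j,g}\le Cb_j^2$, and the required bound for $|M_kW||\Delta_kW|$. Use \eqref{second} again, with $g\ge6\beta$ and $b_j^2\le\jb{k-j}^{2\beta}b_k^2$, to get
\[
[\Delta_k\Gamma_j]_{q/2,k,3\beta}\le Cb_j^2\jb{k-j}^{-3\beta}\le Cb_k^2\jb{k-j}^{-\beta}.
\]
Sum over $j$ and take the conditional expectation to bound $M_k\Gamma$.
\end{proof}

Let $\ep:=C_0L$, where $C_0\ge1$ is a constant chosen below. We may assume $\ep\le1$. Let $\rho(w):=e^{-|w|/\ep}/(2\ep)$, let $\Psi$ be the distribution function of this density, and put
\[
h_D(w):=\int_{-D}^D\rho(w+t)\,dt,\qquad D_k:=\min\{1,|\Delta_kW|\}.
\]
Then
\begin{equation}\label{hprop}
0\le h_D\le1,\qquad|h_D'|\le h_D/\ep,\qquad\|h_D\|_{L^2(\R)}\le D/\sqrt\ep .
\end{equation}
Let $s:=q/(q-2)$ be the exponent conjugate to $q/2$. Since $s\ge q$, every random variable $Y$ satisfies
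\begin{equation}\label{trunc}
\|\min\{1,|Y|\}\|_s\le\|Y\|_q^{q-2}.
\end{equation}

\begin{lemm}\label{Lconc}
If $C_0$ is large enough, the following holds. Let $k\in B\subset\Lambda$, and let $Z\ge0$ be a function of the pairs $(\omega_l,\omega_l')$, $l\in B$. Then
\[
\sup_{u\in\R}\E[Zh_{D_k}(W-u)]\le C\|Z\|_{q/2}\,b(B),\qquad b(B):=\sum_{l\in B}b_l^{q-2}.
\]
\end{lemm}

\begin{proof}
Write $D:=D_k$, $\psi(u):=\E[Zh_D(W-u)]$ and $\psi^*:=\sup\psi\le\E Z$. Let $U:=\E[W\mid\omega_j,\,j\notin B]$ and $V:=W-U$. By telescoping, $V$ is a sum over $l\in B$ of terms obtained from $\Delta_lW$ by integrating out variables. Lemma \ref{Linf} gives
\begin{equation}\label{Vbd}
\|V\|_q\le C\sum_{l\in B}b_l,\qquad\|\Delta_jV\|_q\le C\sum_{l\in B}b_l\jb{j-l}^{-g}.
\end{equation}
If $\Var U<1/2$, then $\Var V>1/2$. Hence $b(B)\ge c$, and the claim follows from $h_D\le1$. So assume $\Var U\ge1/2$. In the rest of the proof, $j$ ranges over $\Lambda\setminus B$.

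\emph{Step 1: a kernel independent of $Z$.} Let $\tau$ be the projection of $\R$ onto $[-1,1]$, and put
\[
N_j:=\tau(M_jU)-\E_j\tau(M_jU),\qquad S:=\sum_jN_j .
\]
The $N_j$ are martingale differences with $|N_j|\le2$, and $\E S^2\le\Var U\le1$. By Lemma \ref{Linf}, both $[N_j]_{q,j,g}$ and $[\Delta_jU]_{q,j,g}$ are at most $Cb_j$. Put
\[
\chi(t;v):=\1(t\le v)-\1(t\le0),\qquad\hat K(t):=\sum_jN_j\,\chi(t;\Delta_jU),\qquad\bar K(t):=\E\hat K(t).
\]
Both $S$ and $\hat K$ are independent of the pairs indexed by $B$. By \eqref{covid} and $x\tau(x)\ge x^2-|x|^q$,
\begin{equation}\label{K1}
\int\bar K\,dt=\sum_j\E[\tau(M_jU)M_jU]\ge\Var U-CL\ge\tfrac14 .
\end{equation}
Also,
\begin{equation}\label{K2}
\int\min\{1,|t|/\ep\}\,|\bar K(t)|\,dt\le\ep^{2-q}\sum_j\E\bigl[|N_j||\Delta_jU|^{q-1}\bigr]\le CL/\ep\le\tfrac18 .
\end{equation}
The final inequalities in \eqref{K1} and \eqref{K2} hold for large $C_0$, which we now fix.

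Next, $\|\chi(\cdot;v)-\chi(\cdot;v')\|_{L^2(\R)}^2=|v-v'|$. As $N_j$ is bounded and $q-1\le2$, we have $N_j^2\le C|N_j|^{q-1}$, and likewise for $\nabla_lN_j$. H\"older's inequality gives
\begin{align*}
\E\bigl\|\nabla_l\bigl(N_j\chi(\cdot;\Delta_jU)\bigr)\bigr\|^2_{L^2(\R)}
&\le C\|\nabla_lN_j\|_q^{q-1}\|\Delta_jU\|_q+C\|N_j\|_q^{q-1}\|\nabla_l\Delta_jU\|_q\\
&\le Cb_j^q\jb{j-l}^{-g}.
\end{align*}
Apply the Efron--Stein inequality for each $t$, followed by the inequalities of Minkowski and Young. We obtain
\begin{equation}\label{K3}
\E\|\hat K-\bar K\|_{L^2(\R)}^2\le C\sum_l\Bigl(\sum_jb_j^{q/2}\jb{j-l}^{-g/2}\Bigr)^2\le CL\le C\ep .
\end{equation}

\emph{Step 2: a test function.} Let
\[
\varphi(w,D):=\int_{-D}^D\bigl(\Psi(w+t)-\tfrac12\bigr)\,dt .
\]
Then $|\varphi|\le D\le1$, $\partial_w\varphi=h_D(w)$, and $\varphi$ is $1$-Lipschitz in each variable. Let $D^j$ be $D$ with $\omega_j$ replaced by $\omega'_j$. The variable $Z\varphi(W^j-u,D^j)$ does not depend on $\omega_j$, so its product with $N_j$ has mean zero. Moreover,
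\[
\varphi(W-u,D)-\varphi(W-\Delta_jU-u,D)=\int h_D(W-u-t)\chi(t;\Delta_jU)\,dt .
\]
Since $W^j=W-\Delta_jU-\Delta_jV$, it follows that
\begin{equation}\label{ident}
\E[ZS\varphi(W-u,D)]=\int\psi(u+t)\bar K(t)\,dt+R_1+R_2,
\end{equation}
where
\begin{align*}
R_1&:=\E\Bigl[Z\int h_D(W-u-t)(\hat K-\bar K)(t)\,dt\Bigr],\\
|R_2|&\le2\sum_j\E\bigl[Z\min\{2,|\Delta_jV|+|D-D^j|\}\bigr].
\end{align*}

\emph{Step 3: estimates.} Let $\mathcal G$ be generated by the pairs indexed by $B$, and let $Y\ge0$ be independent of $\mathcal G$. The conditional Cauchy--Schwarz inequality, $s\ge2$ and \eqref{trunc} give
\[
\E[ZDY]\le\E\bigl[Z\,\E[D^2\mid\mathcal G]^{1/2}\bigr]\|Y\|_2\le\|Z\|_{q/2}\|D\|_s\|Y\|_2\le C\|Z\|_{q/2}b_k^{q-2}\|Y\|_2 .
\]
Taking $Y=|S|$ bounds the left side of \eqref{ident} in absolute value by $C\|Z\|_{q/2}b(B)$. Taking $Y=\ep^{-1/2}\|\hat K-\bar K\|_{L^2(\R)}$ gives the same bound for $|R_1|$, by \eqref{hprop} and \eqref{K3}. For $R_2$, Lemma \ref{Linf} gives $\|D-D^j\|_q\le Cb_k\jb{j-k}^{-g}$. By \eqref{trunc}, \eqref{Vbd} and $g(q-2)>d$,
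\[
|R_2|\le C\|Z\|_{q/2}\sum_j\sum_{l\in B}\bigl(b_l\jb{j-l}^{-g}\bigr)^{q-2}\le C\|Z\|_{q/2}b(B).
\]
Finally, \eqref{hprop} gives $|\psi(u+t)-\psi(u)|\le\psi^*\min\{1,|t|/\ep\}$. By \eqref{K1} and \eqref{K2}, the integral in \eqref{ident} is at least $\psi(u)/4-\psi^*/8$. Taking the supremum over $u$ yields $\psi^*/8\le C\|Z\|_{q/2}b(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FIELD}]
We first show that
\begin{equation}\label{key}
\sup_u\E[Z_kh_{D_k}(W-u)]\le Cb_k^q .
\end{equation}
Let $\mathcal G_r$ be generated by the pairs with $|l-k|\le r$. Write $Z_k=\sum_{r\ge0}Z_{k,r}$, where $Z_{k,0}:=\E[Z_k\mid\mathcal G_0]$ and $Z_{k,r}:=\E[Z_k\mid\mathcal G_r]-\E[Z_k\mid\mathcal G_{r-1}]$ for $r\ge1$. By telescoping, $\|Z_{k,r}\|_{q/2}\le\sum_{|l-k|=r}\|\nabla_lZ_k\|_{q/2}$ for $r\ge1$. Lemma \ref{Linf} and $b_l\le\jb{k-l}^\beta b_k$ thus give, for all $r\ge0$,
\[
\|Z_{k,r}\|_{q/2}\le Cb_k^2(1+r)^{d-1-3\beta},\qquad\sum_{|l-k|\le r}b_l^{q-2}\le Cb_k^{q-2}(1+r)^{d+\beta}.
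\]
The product of these bounds is $Cb_k^q(1+r)^{-3}$. Applying Lemma \ref{Lconc} to each $|Z_{k,r}|$ proves \eqref{key}.

Fix $z\in\R$ and let $f_z$ be the bounded solution of $f_z'(w)-wf_z(w)=\1(w\le z)-\Phi(z)$. Then $|f_z|\le1$, and $wf_z(w)$ is increasing with values in $[-1,1]$ (Lemma 2.3 of \cite{CGS}). So the derivative of $f_z'$ is a signed measure $\nu$ with $|\nu|(\R)\le3$. Let $Y$ be independent of $W$ with density $\rho$, and put $f(w):=\E f_z(w+Y)$. Since $\E|Y|=\ep$,
\begin{equation}\label{stein}
|P[W+Y\le z]-\Phi(z)|\le|\E[f'(W)-Wf(W)]|+\ep .
\end{equation}
We have $f''=\rho*\nu$. Considering $|\Delta_kW|\le1$ and $|\Delta_kW|>1$ separately, we find for $|t|\le|\Delta_kW|$ that
\[
|f'(W)-f'(W-t)|\le\Theta_k:=3D_k+\int h_{D_k}(W-u)\,|\nu|(du).
\]
Two applications of \eqref{covid} give
\begin{align*}
\E[Wf(W)]-\E[\Gamma f'(W)]&=\sum_k\E\Bigl[M_kW\int_0^{\Delta_kW}\bigl(f'(W-t)-f'(W)\bigr)\,dt\Bigr],\\
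\E[(\Gamma-1)f'(W)]&=\sum_k\E\bigl[M_k\Gamma\,\bigl(f'(W)-f'(W-\Delta_kW)\bigr)\bigr].
\end{align*}
Therefore $|\E[f'(W)-Wf(W)]|\le\sum_k\E[Z_k\Theta_k]$. This is at most $CL$, by \eqref{key} and $\E[Z_kD_k]\le\|Z_k\|_{q/2}\|D_k\|_s\le Cb_k^q$. Hence \eqref{stein} is at most $CL$ for every $z$.

It remains to remove $Y$. Let $\vartheta(x):=P[W\le x]-\Phi(x)$ and $\delta:=\sup|\vartheta|$. As $|\E\Phi(z-Y)-\Phi(z)|\le\ep$, we have shown that $|\E\vartheta(z-Y)|\le CL$ for all $z$. On the event $|Y|\le2\ep$, which has probability $1-e^{-2}$, monotonicity gives
\[
\vartheta(x+2\ep-Y)\ge\vartheta(x)-2\ep,\qquad\vartheta(x-2\ep-Y)\le\vartheta(x)+2\ep .
\]
Thus $(1-e^{-2})|\vartheta(x)|\le CL+2\ep+e^{-2}\delta$ for all $x$, and $\delta\le CL$.
\end{proof}

\section{Proofs of Corollary \ref{COR} and Proposition \ref{SHARP}}

\begin{proof}[Proof of Corollary \ref{COR}]
Let $p':=(p+q)/2$, and choose $\alpha\ge p(d+1)$ with $\alpha(1/q-1/p')\ge\gamma$. Fix $x$. Put $X:=X_\la(x)$ and $\delta(x):=\dist(x,\la^{1/d}\M)$, and let $N$ be the number of points of $\eta_\la$ in $Q_0(x)$. Then $|X|^{p'}$ is at most $N^{p'-1}$ times the sum of $|\xi_\la|^{p'}$ over these points. The moments of $N$ are uniformly bounded. So the Mecke formula, H\"older's inequality and \eqref{scores} give
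\[
\|X\|_{p'}\le C(1+\delta(x))^{-d-1}.
\]
Let $X'$ be obtained from $X$ by resampling $\eta_\la$ outside $Q_r(x)$. Then $X'=X$ unless a point in $Q_0(x)$ has radius of stabilization above $r$. By the Mecke formula, $P[X'\ne X]\le C(1+r)^{-\alpha}$. Hence
\[
\bigl\|X-\E[X\mid\eta_\la\cap Q_r(x)]\bigr\|_q\le\|X-X'\|_q\le C\|X\|_{p'}(1+r)^{-\gamma},
\]
and therefore
\begin{equation}\label{ellbd}
\ell_{\la,1}(x)\le\ell_{\la,2}(x)\le\ell_{\la,q}(x)\le C(1+\delta(x))^{-d-1}.
\end{equation}

(a) The number of $i\in\Z^d$ with $\delta(i)\le t$ is at most
\[
\la\Vol\{x:\dist(x,\M)\le\la^{-1/d}(t+\sqrt d)\}\le C\la^{(d-1)/d}(1+t)^d .
\]
Thus $\sum_i(1+\delta(i))^{-d-1}\le C\la^{(d-1)/d}$. Now apply \eqref{ellbd}, Lemma \ref{Lcov} and \eqref{lyap}.

(b) Integrating over the unit ball around a nearest point of $\la^{1/d}\M$ gives $m_\la(x)\ge K^{-1}(2+\delta(x))^{-d-1}$. So \eqref{ellbd} implies \eqref{S}.

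(c) Apply the Mecke formula and bounded convergence to the minimum of $1$ and the absolute difference in \eqref{lin}. This shows that replacing $\la^{1/d}(\M-y)$ by $T_y$ changes $X_\la(\la^{1/d}y+x)$ by an amount tending to zero in probability. By continuity of $\ka$ at $y$, we may couple $\la^{1/d}(\PP_\la-y)$ with a homogeneous Poisson process $\eta^y$ of intensity $\ka(y)$ so that they agree on any fixed ball with probability tending to one. Stabilization on $\eta^y$ then gives \eqref{T} with
\[
X^y(x)=\sum_{w\in\eta^y\cap Q_0(x)}\xi(w,\eta^y,T_y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{SHARP}]
For a large integer $m$, let $k$ be the least integer such that $n:=k^{d-1}$ satisfies $n^{q/2}\ge m!\,m^{q-2}$. Put $\la:=k^d$, so that $m\asymp\log\la/\log\log\la$. Tile the two slabs of thickness one adjacent to $\la^{1/d}\M$ by $n$ unit cubes each. Give score $1$ to each point of an upper cube, and score $\sqrt n/m$ to each point of a lower cube containing exactly $m$ points. All other scores are zero. Let $\pi_m:=e^{-1}/m!$. With one or two points inserted, the $q$th moment of a score is at most $1+(\sqrt n/m)^qm^2\pi_m\le C$.

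We have $H_\la=N+\sqrt nJ$, where $N$ is Poisson with mean $n$ and $J$ is an independent binomial variable with parameters $n$ and $\pi_m$. Put $\theta:=n\pi_m\asymp n^{1-q/2}m^{q-2}$. Then $\theta\to0$ and $n^{-1/2}=o(\theta)$. Also $\E H_\la=n+\sqrt n\,\theta$ and $\Var H_\la=n(1+O(\theta))$. The classical Berry--Esseen theorem for $N$ gives
\begin{align*}
P[H_\la\le n]&=\tfrac12(1-\theta)+\theta\Phi(-1)+o(\theta),\\
\Phi\Bigl(\frac{n-\E H_\la}{\sqrt{\Var H_\la}}\Bigr)&=\tfrac12-\theta(2\pi)^{-1/2}+o(\theta).
\end{align*}
Since $\Phi(-1)-\frac12+(2\pi)^{-1/2}>0.05$, we get $d_K(H_\la)\ge c\theta$, which is the asserted lower bound.

Finally, $X_\la(i)$ is determined by $\eta_\la\cap Q_1(i)$. So $\ell_{\la,q}(i)^q\le C(1+n^{q/2}\pi_m)$, and $\ell_{\la,q}(i)$ vanishes for all but $O(n)$ indices. The right side of \eqref{lyap} is therefore $O(\theta)$.
\end{proof}

\section{Proofs of Theorems \ref{PER} and \ref{BOREL}}

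Here $q=3$, and $\eta=\eta_\la$ has unit intensity. Let $v_d$ be the volume of the unit ball and $w(z):=\exp(-v_d\|z\|^d)$. The point $n(z)$ of $\eta$ nearest to $z$ has density $w(z-\cdot)$. Put $\tA:=\la^{1/d}A$, $s^-:=1$ and $s^+:=1-2\cdot\1_{\tA}$. Let $\Xi_\la^\pm$ be the measure with density
\[
Y^\pm(z):=s^\pm(z)\bigl(\1_{\tA}(n(z))-\1_{\tA}(z)\bigr).
\]
Then $Y^+=|Y^-|$, $H^-_\la=\la(V^-_\la-\Vol(A))$ and $H^+_\la=\la V^+_\la$. Define
\[
\iota(x):=\int_{Q_0(x)}\int_{\R^d}|\1_{\tA}(z)-\1_{\tA}(u)|\,w(z-u)^{1/2}\,du\,dz .
\]
As $|Y^\pm|\le1$, we have $\E|X_\la(x)|^p\le\iota(x)$ for $p\ge1$. The integral of $Y^\pm(z)\1(\|n(z)-z\|\le r)$ over $Q_0(x)$ is determined by $\eta\cap Q_r(x)$. The $p$th moment of its difference from $X_\la(x)$ is at most $\exp(-v_dr^d/2)\iota(x)$. Hence, for both signs,
\begin{equation}\label{iota}
\ell_{\la,p}(x)^p\le C\iota(x),\qquad1\le p\le3,
\end{equation}
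with $C$ depending only on $d$. It is important here that $\iota$ appears to the first power, since $\tA$ may occupy a very small part of each cube.

Let $g^\pm_{\tA}(x)$ be the expected increase of $H^\pm_\la$ when $x$ is added to $\eta$. Explicitly,
\begin{equation}\label{gdef}
g^\pm_{\tA}(x)=\iint s^\pm(z)\bigl(\1_{\tA}(x)-\1_{\tA}(u)\bigr)\1(\|z-x\|<\|z-u\|)\,w(z-u)\,du\,dz .
\end{equation}
The product of the last two factors has integral one. Keeping only the first term in the Fock space expansion of the variance (Theorem 1.1 of \cite{LaP}) gives
\begin{equation}\label{chaos}
\Var H^\pm_\la\ge\int g^\pm_{\tA}(x)^2\,dx .
\end{equation}
For a Borel set $F$ put $\delta_F(z):=\Vol(F\Delta(F+z))$. This is a subadditive function of $z$, and $\E H^+_\la=\int\delta_{\tA}w\,dz$.

\begin{proof}[Proof of Theorem \ref{BOREL}]
Let $J:=\int_{B_1(0)}\delta_{\tA}\,dz$. For $\|z\|\le1$, average the inequality $\delta_{\tA}(z)\le\delta_{\tA}(u)+\delta_{\tA}(z-u)$ over $u\in B_{1/2}(z/2)$ to get $\delta_{\tA}(z)\le CJ$. By subadditivity,
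\begin{equation}\label{sub}
\delta_{\tA}(z)\le C(1+\|z\|)J,\qquad z\in\R^d .
\end{equation}
Thus $\E H^+_\la\asymp J$ and $\sum_i\iota(i)=\int\delta_{\tA}w^{1/2}\,dz\le CJ$. Now \eqref{iota}, Lemma \ref{Lcov} and \eqref{lyap} give
\[
\Var H^-_\la\le CJ,\qquad d_K(H^-_\la)\le CJ(\Var H^-_\la)^{-3/2}.
\]

For fixed $x$, the integrand defining $g^-_{\tA}(x)$ has constant sign. If $0<\|x-u\|\le2$, then $z$ ranges over a half-space within distance one of $u$. Hence $|g^-_{\tA}(x)|\ge c\,\zeta(x)$, where
\[
\zeta(x):=\int_{B_2(x)}|\1_{\tA}(x)-\1_{\tA}(u)|\,du .
\]
Suppose that $\|x-u\|\le1$ and exactly one of $x,u$ lies in $\tA$. Every point of $B_1(x)$ then contributes to $\zeta(x)$ or to $\zeta(u)$, so $\zeta(x)+\zeta(u)\ge v_d$. Integrating over such pairs gives $v_dJ\le2\int\zeta^2\,dx$. By \eqref{chaos}, $\Var H^-_\la\ge cJ$. We conclude that $\Var H^-_\la\asymp J\asymp\E H^+_\la$ and $d_K(H^-_\la)\le CJ^{-1/2}$.

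Let $V:=\Vol(\tA)=\la\Vol(A)$. Since $\int\Vol(\tA\cap(\tA+z))\,dz=V^2$, the centered ball of volume $2V$ contains a point $z$ with $\delta_{\tA}(z)\ge V$. By \eqref{sub},
\begin{equation}\label{iso}
J\ge cV/(1+V^{1/d}).
\end{equation}
In particular $J>0$. For $V\ge1$ this gives $d_K(H_\la^-)\le CV^{-(d-1)/2d}$, a bound which is trivial for $V<1$.

Finally, suppose that $\la^{-(d-1)/d}J$ stays bounded along a sequence $\la\to\infty$. After rescaling, \eqref{sub} reads $\delta_A(z)\le C(\la^{-1/d}+\|z\|)\la^{-(d-1)/d}J$. Thus $\sup_{z\ne0}\delta_A(z)/\|z\|<\infty$, which implies $\Per(A)<\infty$ (Remark 3.25 of \cite{AFP}). So if $\Per(A)=\infty$, then $\la^{-(d-1)/d}\Var H^-_\la\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PER}]
Let $\M:=\partial^*A$ be the reduced boundary. By De Giorgi's theorem (Theorem 3.59 of \cite{AFP}), $\M$ is rectifiable and $\Hd(\M)=\Per(A)$. Moreover, for every $y\in\M$ the indicators of $\la^{1/d}(A-y)$ converge in $L^1_{\rm loc}$ to that of a half-space $\HH_y$ bounded by $T_y$.

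The Poincar\'e inequality for functions of bounded variation gives, for $R\ge1$,
\[
\Vol(B_R(x)\cap\tA)\Vol(B_R(x)\setminus\tA)\le CR^{d+1}\Hd(B_R(x)\cap\la^{1/d}\M)\le CR^{2d+2}m_\la(x).
\]
Split the integral defining $\iota(x)$ according to the least integer $R\ge1$ with $z,u\in B_R(x)$. This gives
\[
\iota(x)\le C\sum_{R\ge1}e^{-cR^d}R^{2d+2}m_\la(x)\le Cm_\la(x),
\]
so \eqref{S} follows from \eqref{iota}.

By stationarity, $X_\la(\la^{1/d}y+\cdot)$ has the law of the field $X_\la$ built from the set $\la^{1/d}(A-y)$ in place of $\tA$. Replacing this set by $\HH_y$ changes $X_\la(x)$ in $L^1$ by at most
\[
\int_{Q_0(x)}\bigl(\1_F+\1_F*w\bigr)(z)\,dz,\qquad F:=\bigl(\la^{1/d}(A-y)\bigr)\Delta\HH_y ,
\]
and this tends to zero. So \eqref{T} holds, with $X^y$ built from $\HH_y$.

For the half-space $\HH_y$, the covariance of $Y^\pm(z)$ and $Y^\pm(z')$ is bounded both by $C\exp(-c\|z-z'\|^d)$ and by $C\exp(-c|z\cdot\mathbf u_y|^d)$. By Fubini's theorem and invariance under $T_y$, the integral over $t$ in \eqref{sigma} equals
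\[
\sigma_\pm^2:=\int_\R\int_{\R^d}\Cov\bigl(Y^\pm(t\mathbf u_y),Y^\pm(z)\bigr)\,dz\,dt .
\]
By rotation invariance this does not depend on $y$. Theorem \ref{VAR} now gives \eqref{pervar}. The rate of convergence follows from \eqref{rate} once we know that $\sigma_\pm^2>0$.

\emph{Positivity.} That $\sigma_-^2>0$ follows from $\Var H_\la^-\ge cJ$ and \eqref{iso}. For $\sigma_+^2$, let $\HH:=\{z:z_d<0\}$, and define $g^+_\HH$ by \eqref{gdef} with $\HH$ in place of $\tA$. As $t\downarrow0$,
\[
g^+_\HH(-te_d)\to\int_{\HH^c}\bigl(P(z)-P(\bar z)\bigr)\,dz,\qquad P(z):=P\bigl[n(z)\notin\HH,\ \|n(z)-z\|>\|z\|\bigr],
\]
where $\bar z$ is the reflection of $z$ in $\partial\HH$. Given its distance from $z$, the point $n(z)$ is uniform on a sphere around $z$. Hence $P(z)>P(\bar z)$ when $z_d>0$, and $g^+_\HH(-te_d)>0$ for small $t>0$. Now take $A=[0,1]^d$. For $y$ in the relative interior of its top face, dominated convergence gives $g^+_{\tA}(\la^{1/d}y-te_d)\to g^+_\HH(-te_d)$. By \eqref{chaos} and Fatou's lemma, $\liminf\la^{-(d-1)/d}\Var H^+_\la>0$. Thus $\sigma_+^2>0$.

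\emph{The centering.} Put $\ep:=\la^{-1/d}$ and
\[
e_F(\ep):=\E\Vol(F\Delta F_\la)=\int\delta_F(\ep z)w(z)\,dz .
\]
Subadditivity gives $e_F(\ep)\le k\,e_F(\ep/k)$ for all integers $k\ge1$. So $e_F(\ep)\le c_d\Per(F)\ep$ by \eqref{mean}. Also $e_F\le2\Vol(F)$ and $e_{F\cup F'}\le e_F+e_{F'}$.

Let $A$ be a union of balls at mutual distance at least one, with radii $r_k$ given by $r_k^{d-1}=1/(k\log^2k)$, $k\ge2$. Its volume and perimeter are finite. Let $F$ be the union of those balls with $r_k\le c\ep$, where $c$ is so small that $2\Vol(F)\le\frac12c_d\Per(F)\ep$. Then
\[
c_d\Per(A)\ep-e_A(\ep)\ge c_d\Per(F)\ep-e_F(\ep)\ge\tfrac12c_d\Per(F)\ep\asymp\frac{\ep}{\log(1/\ep)} .
\]
The standard deviation of $V^+_\la$ is $O(\ep^{(d+1)/2})$, which is of smaller order since $d\ge2$. This proves the last assertion.
\end{proof}

\end{document}
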